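\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,csquotes,xspace}
\usepackage[noend]{algpseudocode}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\GV}{\textsc{GradedVeto}\xspace}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\veto}{\mathsf{veto}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\bt}{\mathsf{bot}}

\title{\GV: A Voting Rule with Metric Distortion $3/2$\\ from Preference Strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single-winner elections in which voters and candidates lie in an unknown metric space, and each voter reports her \emph{preference strengths}, i.e., the ratios of her distances to the candidates. Abramowitz, Anshelevich, and Zhu (2019) showed that the optimal deterministic distortion in this model is $\sqrt2$ for two candidates. For more candidates, their guarantee is $2$, which leaves open whether the additional candidates really cost a second factor of $\sqrt2$.

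We show that they do not. Our rule, \GV, resembles the veto processes of Kizilkaya and Kempe. Each voter vetoes every remaining candidate to a degree measured against her current bottom choice, and the most vetoed candidate is eliminated. \GV has distortion at most $3/2$ for any number of candidates. If strengths are reported only relative to $L-1$ fixed thresholds, the bound becomes $3/2+15/(4(L-1))$. If the distances between candidates are public, we show that the optimal distortion is exactly $\sqrt2$ for any number of candidates. Without these distances, the interval $[\sqrt2,3/2]$ remains open.
\end{abstract}

\begin{displayquote}
\emph{What if the minority prefers its alternative much more passionately than the majority prefers a contrary alternative? Does the majority principle still make sense?}

\hfill Robert Dahl (\emph{A Preface to Democratic Theory})
\end{displayquote}

\section{Introduction}

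A ranking records which of two candidates a voter prefers, but not how much the choice matters to her. The \emph{metric distortion} framework \citep{ABEPS} puts a price on this omission. The cost of a candidate to a voter is their distance in an unknown metric space, and a rule is judged by the worst-case ratio between the total cost of its winner and that of the best candidate. With rankings alone, the best ratio for a deterministic rule is $3$ \citep{ABEPS,GHS}.

\citet{AAZ} asked how much is gained when voters also report statements such as ``$b$ is twice as far from me as $a$ is.'' Such statements require no unit of measurement shared between voters. For the same reason, they do not reveal the best candidate: every ballot is missing its own scale factor.

As a case study, suppose that we supply the missing factor by dividing each voter's costs by the cost of her bottom choice, and elect the candidate with the smallest total. For two candidates, this gives distortion $\sqrt2$ (see Section~\ref{sec:public}), which is optimal \citep{AAZ}. Now place three candidates $a,b,c$ at the points $0,1,2$ of a line, with two voters at $a$ and one at $b$. Both $a$ and $b$ have total $1$, although $b$ costs twice as much as $a$. The irrelevant candidate $c$ has halved the influence of the first two voters. \citet{AAZ} avoid such interference by comparing candidates in pairs and electing from the resulting uncovered set. Since the winner may be two comparisons away from the optimum, their guarantee is $\sqrt2\cdot\sqrt2=2$. To our knowledge, no better bound has been shown.

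We take a different route, reminiscent of the $k$-\textsc{ApprovalVeto} rules of \citet{KK23,KK25}. There, a voter always acts on her bottom choice \emph{among the candidates not yet eliminated}, and her vetoes can reach several candidates. The winner's guarantee comes from having survived the vetoes that removed the others. Like those rules, we use the current bottom choice, here letting it serve as the voter's unit of measurement. \GV repeats two steps until a single candidate is left:

\begin{description}
\item[Veto] Each voter fully vetoes every remaining candidate who is at least $7/8$ as far from her as her remaining bottom choice. Closer candidates receive a fractional veto, proportional to their distance.
\item[Elimination] A candidate with the largest total veto is removed.
\end{description}

In the example, $c$ is removed first, and then $a$ wins. In general, remote candidates may still be present when the optimal candidate $c^*$ is removed. However, their survival is itself informative. The round in which $c^*$ is removed gives us two inequalities:

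\begin{itemize}
\item The eventual winner is vetoed no more than $c^*$. This is useful when the winner is about as far from $c^*$ as any remaining candidate, since the voters' units are then of the right size.
\item The remaining candidate \emph{farthest} from $c^*$ is also vetoed no more than $c^*$. Hence, the voters are on average far from $c^*$, which is useful when the winner is comparatively close to $c^*$.
\end{itemize}

The analysis of percentile distortion in \citep{KK25} likewise separates a close case from a far case, and uses the survival of a distant candidate to show that many voters are far from $c^*$. We need a continuous interpolation between our two inequalities, and we use it in place of the matching arguments of that paper.

\paragraph{Our Contributions}
Our results can be summarized as follows.

\begin{theorem}\label{thm:summary}
For any number of voters and candidates:
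\begin{enumerate}
\item Given preference strengths, \GV has distortion at most $3/2$.
\item For every integer $L\ge2$, there are $L-1$ thresholds with the following property. Given only the rankings and the comparisons of the strengths with these thresholds, a rounded version of \GV has distortion at most $\frac32+\frac{15}{4(L-1)}$.
\item Given preference strengths and the distances between candidates, a one-round rule has distortion at most $\sqrt2$, and no deterministic rule has a better guarantee.
\end{enumerate}
\end{theorem}

The first result shows that $2$ is not the optimal distortion, and narrows the range for the optimum from $[\sqrt2,2]$ to $[\sqrt2,3/2]$. By the second, eight thresholds already do better than the earlier guarantee for exact strengths. The third determines the optimum when candidate positions are public. We do \emph{not} determine the exact optimum without this information, and we discuss the remaining gap in Section~\ref{sec:conclusion}.

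\paragraph{Related Work}
\citet{ABEPS} proved a lower bound of $3$ for deterministic rules based on rankings, and an upper bound of $5$ using the uncovered set. After an improvement by \citet{MW}, the lower bound was matched by \citet{GHS}. \citet{KK22} obtained the same guarantee with the much simpler \textsc{PluralityVeto}, which they subsequently generalized \citep{KK23,KK25}. Thus, for rankings, additional candidates cost nothing. Our question is the analogue for preference strengths.

For randomized rules based on rankings, the best known lower bound is about $2.1126$ \citep{CR}. The barrier of $3$ was broken by \citet{CRWW}. The upper bound then fell to $5/2$ \citep{Frank,Ye}, and more recently to below $2.14$ \citep{CFHRWY,Shah}. For deterministic rules that see only pairwise vote counts, additional candidates are known to be costly \citep{CRTW,LW}.

The closest work is that of \citet{AAZ}, who introduced both exact strengths and strength thresholds. The model, the lower bound of $\sqrt2$, and the optimal bound for two candidates are theirs. \citet{AFJV} consider a different ballot, in which each voter marks the candidates within a fixed factor of her top choice. They obtain distortion $1+\sqrt2$ when the distances between candidates are known. Like their rule, our rule in Section~\ref{sec:public} uses those distances to calibrate ballots. The survey \citep{survey} covers other forms of cardinal information.

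Recomputing scores after every elimination is an old device, used for example in Baldwin's rule. Renormalizing cardinal ballots after every elimination has been proposed in the voting reform community, e.g., in Olson's ``instant runoff normalized ratings.'' We are not aware of distortion guarantees for such cardinal methods.

\section{Preliminaries}

An \emph{election} consists of a set $V$ of $n$ voters, a set $C$ of $m$ candidates, and a metric $d$ on $V\cup C$. Voters may share a location with each other or with a candidate. We assume that distinct candidates are at positive distance.\footnote{This only avoids dividing by $0$. Once all remaining candidates share a location, the choice among them is irrelevant.} The \emph{social cost} of a candidate $a$ is $\cost(a)=\sum_{v\in V}d(v,a)$.

If $d(v,a)\le d(v,b)$, the \emph{strength} of $v$'s preference for $a$ over $b$ is $d(v,b)/d(v,a)\in[1,\infty]$. A \emph{strength ballot} lists these preferences and their strengths. Equivalently, it gives the vector $(d(v,a))_{a\in C}$ up to an unknown positive factor that depends on $v$.

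\begin{definition}[Metric Distortion]
A deterministic rule maps the ballots to a winner $w$. It has \emph{distortion at most $\theta$} if $\cost(w)\le\theta\cdot\min_{c\in C}\cost(c)$ in every election.
\end{definition}

\subsection{Graded Vetoes}

Throughout, let $\tau=7/8$. For a set $R\subseteq C$ with $|R|\ge2$, let $M_R(v)=\max_{a\in R}d(v,a)$ be the distance from $v$ to her bottom choice in $R$. This distance is positive.

\begin{definition}[Graded Veto]
For $a\in R$, let
\[
\veto_R(v,a)=\min\left\{\frac{d(v,a)}{\tau M_R(v)},\,1\right\}
\qquad\text{and}\qquad
\veto_R(a)=\sum_{v\in V}\veto_R(v,a).
\]
\end{definition}

These quantities depend only on the strength ballots. Algorithm~\ref{alg:gv} specifies the rule, which takes $O(nm^2)$ arithmetic operations. All of our guarantees hold however ties are broken.

\begin{algorithm}[h]
\caption{\GV}\label{alg:gv}
\begin{algorithmic}[1]
\State $R\gets C$
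\While{$|R|>1$}
\State remove from $R$ a candidate $a$ maximizing $\veto_R(a)$
\EndWhile
\State \Return the only candidate in $R$
\end{algorithmic}
\end{algorithm}

\section{Metric Distortion of \GV}\label{sec:main}

We prove a statement about every single elimination.

\begin{theorem}\label{thm:main}
Let $R\subseteq C$ with $|R|\ge2$, and let $c\in R$ maximize $\veto_R$. Then $\cost(w)\le\frac32\cost(c)$ for every $w\in R$. Consequently, \GV has distortion at most $3/2$.
\end{theorem}

The proof adds up an inequality that holds for each voter separately. It uses the multipliers
\begin{equation}\label{eq:mult}
\kappa=\max\{D+0.19,\ 1.2D+0.05\},\qquad \mu=0.3\,(1-D),
\end{equation}
where $D\in[0,1]$ will be the distance from $c$ to $w$, relative to the largest distance from $c$ to a remaining candidate. All decimals in this paper are exact. The two expressions for $\kappa$ agree at $D=0.7$, and
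\begin{equation}\label{eq:basic}
\kappa\ge D,\qquad 0\le\mu\le0.3,\qquad \tfrac54D\le\kappa+\mu\le\tfrac54 .
\end{equation}

\begin{lemma}\label{lem:voter}
Let $D\in[0,1]$, and let $x,y,z,M\ge0$ satisfy
\begin{equation}\label{eq:geometry}
|x-y|\le D\le x+y,\qquad x+z\ge1,\qquad \max\{x,y,z\}\le M\le x+1 .
\end{equation}
Write $N=\tau M$ and $\sigma(t)=\min\{t/N,1\}$. Then
\begin{equation}\label{eq:voter}
y-\tfrac32x\ \le\ \kappa\,\bigl(\sigma(y)-\sigma(x)\bigr)+\mu\,\bigl(\sigma(z)-\sigma(x)\bigr).
\end{equation}
\end{lemma}

We first show how the lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b\in R$ be farthest from $c$. Rescale the metric so that $d(c,b)=1$, which changes neither the vetoes nor the ratios of social costs. Let $D=d(c,w)\le1$. For a voter $v$, set
\[
x=d(v,c),\qquad y=d(v,w),\qquad z=d(v,b),\qquad M=M_R(v).
\]
The first two conditions in \eqref{eq:geometry} are triangle inequalities. The third holds because $c,w,b\in R$, and because every candidate in $R$ is within distance $1$ of $c$. The values $\sigma(x),\sigma(y),\sigma(z)$ are $v$'s vetoes against $c,w,b$. The multipliers are the same for all voters, so summing \eqref{eq:voter} gives
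\begin{equation}\label{eq:sum}
\cost(w)-\tfrac32\cost(c)\le\kappa\bigl(\veto_R(w)-\veto_R(c)\bigr)+\mu\bigl(\veto_R(b)-\veto_R(c)\bigr).
\end{equation}
The right-hand side is at most $0$ by the choice of $c$.

Finally, if an optimal candidate does not win, apply this bound to the round in which it is removed. The winner belongs to $R$ in that round.
\end{proof}

The proof of Lemma~\ref{lem:voter} reduces to the following estimates for quadratic polynomials, which are verified in Appendix~\ref{apx:quadratics}.

\begin{lemma}\label{lem:quad}
For every $D\in[0,1]$, the multipliers \eqref{eq:mult} satisfy the following.
\begin{itemize}
\item[(a)] $\frac52x^2-(D+2\kappa+2\mu)x+\kappa D+\mu\ge0$ for all real $x$.
\item[(b)] $\frac52r^2-Dr\ge\kappa(2r-D)$ for all $r\ge7/15$.
\item[(c)] If $0\le x\le5D$ and $N=\tau(x+D)$, then
$\kappa(N-x)+\mu(\min\{1-x,N\}-x)\ge N(D-x/2)$.
\item[(d)] If $x\ge0$ and $N=\tau(x+1)$, then
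$\kappa D+\mu(\min\{1-x,N\}-x)\ge N(D-x/2)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:voter}]
Note that $M\ge(x+z)/2\ge1/2$, so $N>0$. Denote the right-hand side of \eqref{eq:voter} by $Y$. For every $t\ge0$,
\begin{equation}\label{eq:lip}
\sigma(t)-\sigma(x)\ge\frac{\min\{t-x,0\}}{\max\{x,N\}} .
\end{equation}
For $t\ge x$, this is the monotonicity of $\sigma$. For $t<x\le N$, it is an equality. For $t<x$ and $N<x$, it follows from $\sigma(x)=1$ and $\sigma(t)\ge t/x$.

We will also use $z-x\ge1-2x\ge-x^2$. Together with \eqref{eq:lip}, this gives
\begin{equation}\label{eq:crude}
\sigma(z)-\sigma(x)\ge-x .
\end{equation}
We distinguish four cases.

\medskip\noindent\textbf{Case 1: $y<x$ and $x\ge1/2$.}
By \eqref{eq:lip}, we have $xY\ge\kappa(y-x)+\mu(1-2x)$. Hence,
\[
x\left(Y-y+\tfrac32x\right)\ \ge\ (\kappa-x)(y-x)+\tfrac12x^2+\mu(1-2x).
\]
If $x\ge\kappa$, the first term on the right is non-negative, and the other two add up to at least $(\frac12-\mu)x^2\ge0$. If $x<\kappa$, we substitute $y-x\ge D-2x$. The result is the polynomial of Lemma~\ref{lem:quad}(a), which is non-negative.

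\medskip\noindent\textbf{Case 2: $y<x$ and $x<1/2$.}
Here $z>x$, so the second term of $Y$ is non-negative. Let $s=x-y>0$ and $r=\max\{x,7/15\}$. Since $N\ge\tau z\ge\frac78(1-x)$, we have $\max\{x,N\}\ge r$. Thus, \eqref{eq:lip} gives $Y\ge-\kappa s/r$.

From $s\le2x-D$, we get $0<s/x\le2-D/x\le2-D/r$. Therefore, $2r-D>0$ and $x\ge sr/(2r-D)$. By Lemma~\ref{lem:quad}(b),
\[
\tfrac32x-y=s+\frac x2\ \ge\ s\cdot\frac{\frac52r-D}{2r-D}\ \ge\ \frac{\kappa s}{r}\ \ge\ -Y .
\]

\medskip\noindent\textbf{Case 3: $x\le y\le1.2x$.}
The first term of $Y$ is non-negative. By \eqref{eq:basic} and \eqref{eq:crude}, $Y\ge-0.3x\ge y-\frac32x$.

\medskip\noindent\textbf{Case 4: $y>1.2x$.}
Then $x\le5D$ and $N\ge\tau y\ge x$. Using $z\ge1-x$, we obtain $N(Y-y+\frac32x)\ge H(y,N)$, where
\[
H(y,N)=\kappa\bigl(\min\{y,N\}-x\bigr)+\mu\bigl(\min\{1-x,N\}-x\bigr)-N\left(y-\tfrac32x\right).
\]
Keeping $x$ and $D$ fixed, we show that $H\ge0$ on the entire region
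\[
1.2x\le y\le x+D,\qquad \tau y\le N\le\tau(x+1).
\]
For fixed $y$, the function $H$ is concave in $N$, so it suffices to consider $N=\tau y$ and $N=\tau(x+1)$. Both $H(y,\tau y)$ and $H(y,\tau(x+1))$ are concave in $y$. It therefore suffices to check the corners of the region.

At the two corners with $y=1.2x$, we have $N\ge1.05x\ge x$. Thus, $H\ge-\mu x^2+0.3xN\ge0$.

At the corner $y=x+D$, $N=\tau y$, the claim is Lemma~\ref{lem:quad}(c).

The last corner is $y=x+D$, $N=\tau(x+1)$. If $y\le N$, the claim is Lemma~\ref{lem:quad}(d). Otherwise, $\min\{y,N'\}=N'$ for all $N'\in[\tau y,N]$. On this interval, $H(y,N')$ is non-decreasing in $N'$, because $\kappa\ge D\ge y-\frac32x$. Hence, $H(y,N)\ge H(y,\tau y)\ge0$.
\end{proof}

Since Theorem~\ref{thm:main} applies to every round, it also gives a guarantee for the entire elimination order.

\begin{corollary}
Rank the candidates in the reverse order of their elimination by \GV. Then the social cost of each candidate is at most $3/2$ times that of every candidate ranked below it.
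\end{corollary}

\section{Coarse Preference Strengths}\label{sec:coarse}

Voters can hardly be expected to report exact ratios. In the threshold model of \citet{AAZ}, the rule announces finitely many thresholds. Each voter submits a ranking consistent with her distances. Whenever she ranks $a$ above $b$, she also reports the thresholds $\theta$ for which $d(v,b)\ge\theta\, d(v,a)$.

Fix an integer $L\ge2$, and use the thresholds $\theta_j=8L/(7j)$ for $j=1,\dots,L-1$. For these $j$, we have $\veto_R(v,a)\le j/L$ if and only if $M_R(v)\ge\theta_j\,d(v,a)$, and the ballot reveals whether this is the case. The \emph{rounded veto} of $v$ against $a$ is $j/L$ for the least such $j$, and $1$ if there is none. It lies between $\veto_R(v,a)$ and $\veto_R(v,a)+1/L$.

\begin{theorem}\label{thm:coarse}
With rounded vetoes, \GV has distortion at most $\frac32+\frac{15}{4(L-1)}$.
\end{theorem}

The rounding errors add up to a multiple of $n$, which we must compare with the social cost. The next lemma makes this possible.

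\begin{lemma}\label{lem:far}
Under the assumptions of Lemma~\ref{lem:voter}, $\sigma(z)-\sigma(x)\ge1-3x$.
\end{lemma}

\begin{proof}
If $x\ge1/2$, then by \eqref{eq:lip}, the difference is at least $(1-2x)/x$. This exceeds $1-3x$ because $3x^2-3x+1>0$.

Now let $x<1/2$. If $z\ge N$, the difference is at least $1-x/N\ge1-3x$, because $N\ge7/16$. If $z<N$, it is at least $(z-x)/N\ge(1-2x)/(1+x)\ge1-3x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Let $w$ be the winner, and suppose that an optimal candidate $c$ is removed from the set $R$. Since $c$ has the largest rounded total, $\veto_R(a)\le\veto_R(c)+n/L$ for every $a\in R$. Choose $b$ and rescale as in the proof of Theorem~\ref{thm:main}. Inequality \eqref{eq:sum} does not depend on how $c$ was chosen. Together with \eqref{eq:basic}, it gives
\[
\cost(w)\le\tfrac32\cost(c)+\frac{5n}{4L}.
\]
Summing Lemma~\ref{lem:far} over all voters gives
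\[
n-3\cost(c)\le\veto_R(b)-\veto_R(c)\le n/L .
\]
Thus, $n/L\le3\cost(c)/(L-1)$, and substituting this bound completes the proof.
\end{proof}

For $L=9$, the bound is $63/32<2$.

\section{Public Candidate Positions}\label{sec:public}

We now assume that the rule also knows the distances between candidates. Let $\tp(v)$ and $\bt(v)$ be a closest and a farthest candidate of voter $v$. We give $v$ a veto weight equal to the distance between these two candidates, and define
\[
\score(a)=\sum_{v\in V}d\bigl(\tp(v),\bt(v)\bigr)\cdot\frac{d(v,a)}{M_C(v)} .
\]
With two candidates, all voters who are not indifferent have the same weight. Minimizing this score is then the rule from the case study in the introduction.

\begin{theorem}\label{thm:public}
Every candidate $w$ of minimum score satisfies $\cost(w)\le\sqrt2\,\cost(c)$ for all $c\in C$. No deterministic rule has distortion less than $\sqrt2$, even when the distances between candidates are known.
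\end{theorem}

\begin{proof}
Let $\gamma=(1+\sqrt2)/2$. For all real $t$,
\begin{equation}\label{eq:square}
\gamma(1-t)^2-(1-\sqrt2\,t)\ =\ (\sqrt2-t)-\gamma(1-t^2)\ =\ \gamma\bigl(t-(\sqrt2-1)\bigr)^2\ \ge\ 0 .
\end{equation}
Fix a voter $v$. Write $x=d(v,c)$, $y=d(v,w)$, $t=d(v,\tp(v))/M_C(v)$, and $\omega=d(\tp(v),\bt(v))/M_C(v)$. By the triangle inequality, $1-t\le\omega\le1+t$. We claim that
\begin{equation}\label{eq:public}
y-\sqrt2\,x\le\gamma\,\omega\,(y-x).
\end{equation}
This is clear if $x=y$. If $y>x$, then $t\le x/y<1$. The function $u\mapsto(1-\sqrt2u)/(1-u)$ is decreasing on $[0,1)$, so \eqref{eq:square} gives
\[
\frac{y-\sqrt2\,x}{y-x}\le\frac{1-\sqrt2\,t}{1-t}\le\gamma(1-t)\le\gamma\omega .
\]
If $y<x$, then $t\le y/x<1$. The function $u\mapsto(\sqrt2-u)/(1-u)$ is increasing on $[0,1)$, so \eqref{eq:square} gives
\[
\frac{\sqrt2\,x-y}{x-y}\ge\frac{\sqrt2-t}{1-t}\ge\gamma(1+t)\ge\gamma\omega .
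\]
This proves \eqref{eq:public}. Summing it over all voters yields
\[
\cost(w)-\sqrt2\cost(c)\le\gamma\bigl(\score(w)-\score(c)\bigr)\le0 .
\]

The lower bound is the two-candidate bound of \citet{AAZ}; we include an instance to show that public distances do not affect it. Place $a$ and $b$ at the points $0$ and $1$ of a line. The first voter prefers $a$ and the second prefers $b$, both with strength $1+\sqrt2$. These ballots arise when the voters are at $-1/\sqrt2$ and $1/\sqrt2$, respectively, in which case $\cost(a)=\sqrt2$ and $\cost(b)=2$. They also arise when the voters are at $1-1/\sqrt2$ and $1+1/\sqrt2$, in which case the costs are exchanged. Either choice of winner thus incurs the ratio $\sqrt2$ in one of the two elections.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

Vetoes measured against the current bottom choice bring the distortion for many candidates to within $0.086$ of the optimum for two. The main question we leave open is whether $\sqrt2$ is achievable from preference strengths alone. We also do not know whether $3/2$ is tight for \GV.

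Our analysis points to one obstacle. A voter's unit may be inflated by a candidate whom few other voters dislike. Such a candidate attracts little total veto, and can survive for a long time. Capping the veto at $7/8$ of the bottom distance limits the damage, but does not remove it. Theorem~\ref{thm:public} shows that one additional number per voter, the distance between her top and bottom choices, is enough to overcome this obstacle. It would be interesting to know whether these numbers can be replaced by quantities computed from the ballots.

Another direction concerns very coarse ballots. Theorem~\ref{thm:coarse} is informative only when there are several thresholds, and it does not address the optimal distortion for a single one. Finally, we have assumed that ballots are sincere. Since voters can exaggerate their strengths, the incentives created by repeated renormalization deserve study.

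\appendix
\section{The Quadratic Estimates}\label{apx:quadratics}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
A polynomial $Ax^2-Px+Q$ with $A>0$ is non-negative everywhere if $4AQ-P^2\ge0$. In each application below, $4AQ-P^2$ is a quadratic in $D$. When we round its coefficients, we round them down, which is valid because $D\ge0$. Write $\kappa_1=D+0.19$ and $\kappa_2=1.2D+0.05$.

\medskip\noindent\textbf{Part (a).}
Here $A=5/2$. If $\kappa=\kappa_1$, then $P=2.4D+0.98$ and $Q=D^2-0.11D+0.3$, so
\[
4AQ-P^2=4.24D^2-5.804D+2.0396 .
\]
This is positive because $5.804^2<33.7<4\cdot4.24\cdot2.0396$. If $\kappa=\kappa_2$, then $P=2.8D+0.7$ and $Q=1.2D^2-0.25D+0.3$, so
\[
4AQ-P^2=4.16D^2-6.42D+2.51 .
\]
This is positive because $6.42^2<41.3<4\cdot4.16\cdot2.51$.

\medskip\noindent\textbf{Part (b).}
We need $q(r)=\frac52r^2-(D+2\kappa)r+\kappa D\ge0$ for $r\ge7/15$.

If $D\le0.65$, then $\kappa=\kappa_1$, and $q$ is minimized at $(3D+0.38)/5\le0.466<7/15$. Therefore,
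\[
q(r)\ge q(7/15)=D^2-1.21D+\tfrac{413}{1125}.
\]
This is positive because $1.21^2=1.4641<4\cdot\frac{413}{1125}$.

If $D>0.65$, we show that $10\kappa D-(D+2\kappa)^2>0$. For $D\le0.7$, this expression equals $D^2-0.38D-0.1444$, which is positive at $0.65$ and increasing from there. For $D\ge0.7$, it equals $0.44D^2-0.18D-0.01$, which is positive at $0.7$ and increasing from there.

\medskip\noindent\textbf{Part (c).}
We have $N-x=\tau(D-x/7)\ge0$. We prove the inequality for both possible values of the minimum.

For the value $N$, we use $\kappa+\mu\ge5D/4$. The difference between the two sides is then at least
\[
\tau\left[\tfrac54D\left(D-\tfrac x7\right)-(x+D)\left(D-\tfrac x2\right)\right]
=\tau\left[\tfrac12x^2-\tfrac{19}{28}Dx+\tfrac14D^2\right].
\]
This is non-negative because $(19/28)^2<1/2$.

For the value $1-x$, we may replace $\kappa$ by $\kappa_2\le\kappa$, since its coefficient is non-negative. The difference between the two sides becomes $\frac7{16}x^2-Px+Q$, with
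\begin{align*}
P&=\kappa_2/8+2\mu+\tau D/2=0.60625-0.0125D,\\
Q&=\tau D(\kappa_2-D)+\mu=0.175D^2-0.25625D+0.3 .
\end{align*}
Thus, $\frac74Q-P^2\ge0.306D^2-0.434D+0.157$. This is positive because $0.434^2<0.19<4\cdot0.306\cdot0.157$.

\medskip\noindent\textbf{Part (d).}
We may replace $\kappa$ by $\kappa_1\le\kappa$. For either value of the minimum, the difference between the two sides again has the form $\frac7{16}x^2-Px+Q$.

For the value $1-x$,
\begin{align*}
P&=\tau(D-\tfrac12)+2\mu=0.275D+0.1625,\\
Q&=\kappa_1D+\mu-\tau D=D^2-0.985D+0.3 .
\end{align*}
Thus, $\frac74Q-P^2\ge1.674D^2-1.814D+0.498$. This is positive because $1.814^2<3.3<4\cdot1.674\cdot0.498$.

For the value $N$,
\begin{align*}
P&=\tau(D-\tfrac12)+\mu/8=0.8375D-0.4,\\
Q&=\kappa_1D+\tau\mu-\tau D=D^2-0.9475D+0.2625 .
\end{align*}
Thus, $\frac74Q-P^2\ge1.048D^2-0.989D+0.299$. This is positive because $0.989^2<1<4\cdot1.048\cdot0.299$.
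\end{proof}

\end{document}
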